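\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Classical solutions for stationary mean field games with linear or sublinear coupling in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the stationary mean field game
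$$
-\Delta u+\tfrac1\gamma|\nabla u|^\gamma+\lambda=m^\alpha+V(x),\qquad
\Delta m+\dv\bigl(m|\nabla u|^{\gamma-2}\nabla u\bigr)=0,
$$
under Neumann conditions on an arbitrary smooth bounded domain of $\R^n$. We prove that it has a unique classical solution, in every dimension and for potentials of any size, when $2<\gamma\le5$ and $0<\alpha\le1$, and when $2<\gamma\le6$ and $\alpha=1$. For $\gamma\ne2$, earlier results needed $\alpha=O(1/n)$, and the best of them also needed a convex boundary. The proof combines a new maximum principle for the pair $(|\nabla u|,m)$ with a weighted Bernstein argument. It also gives an interior estimate and a Liouville theorem.
\end{abstract}

\section{Introduction and main results}

\subsection{Background and motivation}

This paper is concerned with the ergodic mean field game system
\begin{equation}\label{MFG}
\left\{
\begin{aligned}
-\Delta u+H(\nabla u)+\lambda&=m^\alpha+V(x),&&x\in\Omega,\\
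\Delta m+\dv\bigl(m\,DH(\nabla u)\bigr)&=0,&&x\in\Omega,\\
\partial_\nu u=\partial_\nu m&=0,&&x\in\partial\Omega,\\
\textstyle\int_\Omega m=1,\quad\int_\Omega u&=0.
\end{aligned}
\right.
\end{equation}
Here $\Omega\subset\R^n$ is a bounded domain with $C^\infty$ boundary and outer unit normal $\nu$, $V\in C^2(\Ob)$, $\alpha>0$, and
\begin{equation}\label{H}
H(p)=\frac1\gamma\bigl(\eps+|p|^2\bigr)^{\gamma/2},\qquad\gamma>1,\quad\eps\ge0.
\end{equation}
The two usual model Hamiltonians correspond to $\eps=0$ and $\eps=1$. By a \emph{classical solution} we mean a triple $(u,m,\lambda)\in C^3(\Ob)\times C^2(\Ob)\times\R$ solving \eqref{MFG}, with $m>0$ in $\Ob$.

Mean field games were introduced in \cite{LL,HMC}. System \eqref{MFG} describes the equilibrium of a large population of agents who dislike crowded places and are reflected at $\partial\Omega$. The function $m$ is their density and $u$ is the value function. Weak solutions can be found by convex minimization (see \cite{MS}). Whether solutions are classical is a basic open problem of the theory; see \cite{GPV,Go} for accounts of it. The difficulty is that a bound on $m$ calls for a bound on the drift $DH(\nabla u)$, and conversely.

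For $\gamma=2$, the Hopf--Cole transformation reduces \eqref{MFG} to a single semilinear equation, and solutions are classical for all $\alpha$ and $n$ (see \cite{LL,CLLP}). No such reduction is available for $\gamma\ne2$. In that case regularity has been derived from integral estimates and Sobolev embeddings; see \cite{GPaV,Ci,PV,GPV}. To our knowledge, the largest range was obtained by Goffi and Pediconi \cite{GP}, building on the maximal regularity theorem of Cirant and Goffi \cite{CG}. With $\gamma'=\gamma/(\gamma-1)$, it reads
\begin{equation}\label{known}
(n-2-\gamma')\,\alpha<\gamma',
\end{equation}
and the boundary is required to be empty or convex. Kong \cite{Ko} has recently reached the endpoint exponent of maximal regularity on the torus for $\gamma>2$, with applications to ergodic games. In this approach the endpoint corresponds to equality in \eqref{known}.

For any fixed $\alpha$, condition \eqref{known} fails when $n$ is large. In particular, classical solvability for the simplest coupling, $\alpha=1$, was left open for every $\gamma>2$ if $n\ge6$, and for every $\gamma>3$ if $n=5$. Our aim is to answer this question for a range of superquadratic Hamiltonians. Within that range we go beyond the above results in two respects:

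\smallskip
$\bullet$ every $\alpha\in(0,1]$ is allowed, \emph{whatever the dimension};

$\bullet$ the domain need \emph{not be convex}.

\subsection{Main results}

From now on we assume that
\begin{equation}\label{hyp}
\gamma>2,\qquad0<\alpha\le1,\qquad
(\gamma-1)(\gamma-2)<(3\gamma-2)\sqrt{1+\alpha(\gamma-2)/\gamma}.
\end{equation}
The last inequality holds for all $\alpha>0$ when $2<\gamma\le3+\sqrt5$, since then $\gamma^2-6\gamma+4\le0$. It also holds when $\alpha=1$ and $5\le\gamma\le6$: there the square root exceeds $5/4$, while $(\gamma-1)(\gamma-2)/(3\gamma-2)\le5/4$. Thus \eqref{hyp} includes the cases
$$
2<\gamma\le5,\ \ 0<\alpha\le1\qquad\text{and}\qquad2<\gamma\le6,\ \ \alpha=1.
$$

\begin{theorem}\label{thm1}
Let $n\ge2$ and assume \eqref{hyp}. For every $V\in C^2(\Ob)$, problem \eqref{MFG} has exactly one classical solution. It satisfies
\begin{equation}\label{bound}
|\lambda|+\|\nabla u\|_\infty+\|m\|_\infty\le C,
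\end{equation}
where $C$ depends only on $\Omega,\gamma,\alpha,\eps$ and an upper bound for $\|V\|_{C^2(\Ob)}$.
\end{theorem}

Our second result concerns the scale invariant system
\begin{equation}\label{model}
\Delta u=\frac1\gamma|\nabla u|^\gamma-m^\alpha,\qquad
\Delta m+\dv\bigl(m|\nabla u|^{\gamma-2}\nabla u\bigr)=0,
\end{equation}
with no boundary condition and no constraint on the mass.

\begin{theorem}\label{thm2}
Let $n\ge2$ and assume \eqref{hyp}.

\smallskip
(i) If $u\in C^3(B_R)$ and $0<m\in C^2(B_R)$ solve \eqref{model} in the ball $B_R$, then
$$
|\nabla u(0)|+m(0)^{\alpha/\gamma}\le C(n,\gamma,\alpha)\Bigl(R^{-1/(\gamma-1)}+R^{-1}\osc_{B_R}u\Bigr).
$$

(ii) System \eqref{model} has no such solution in $\R^n$ with $u(x)=o(|x|)$ as $|x|\to\infty$.
\end{theorem}

\begin{remark}
(i) The growth condition in Theorem \ref{thm2}(ii) is optimal, as is shown by the \emph{uniform states}
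\begin{equation}\label{uniform}
u(x)=p\cdot x,\qquad m^\alpha=|p|^\gamma/\gamma,\qquad p\in\R^n\setminus\{0\}.
\end{equation}

(ii) Theorem \ref{thm1} also holds on the flat torus, by the same proof with $\eta\equiv1$ in Section \ref{sec:grad}. If $\eps>0$ and $V$ is smooth, then so are $u$ and $m$, by Schauder theory.

(iii) We do not settle the regularity problem for $\alpha>1$, for $\gamma<2$, or for large $\gamma$. The restrictions $\alpha\le1$ and on the size of $\gamma$ come from Lemma \ref{lem:profile}, and we do not claim that they are necessary.
\end{remark}

\subsection{Organization of the paper and main ideas of proofs}

We start from the method by which Dom\'inguez-de-Tena and Souplet \cite{DS} removed the convexity assumption in the Neumann problem for $u_t-\Delta u=|\nabla u|^p$. They multiply $|\nabla u|^2$ by the solution of a Robin problem. This trades the curvature term on the boundary for interior terms, which they absorb by means of the Hessian term of the Bochner identity and of the equation. We keep this scheme and their weight. In \cite{DS}, however, the difference between $\Delta u$ and the nonlinear term is bounded in advance. Here that difference contains $m^\alpha$, so that $\nabla u$ and $m$ have to be estimated together.

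In Section \ref{sec:mp} we therefore multiply $|\nabla u|$ by a further weight, which depends on the ratio $m^\alpha/H(\nabla u)$ and has a corner where this ratio equals $1$. We choose it so that the product satisfies a maximum principle for \eqref{model} (Proposition \ref{prop:mp}). The construction is modelled on the invariant regions of Chueh, Conley and Smoller \cite{CCS} for viscous conservation laws. The two arcs of each level curve leave the corner along the characteristic directions of the first order part of the system for $(|\nabla u|,m)$.

Section \ref{sec:grad} contains the main estimate (Proposition \ref{prop:grad}). The maximum principle is not strict, because of the states \eqref{uniform}, and so it does not directly survive multiplication by a weight depending on $x$. A rescaling argument in the manner of \cite{GS} first shows that, at a large maximum of the weighted quantity, the solution is close to a uniform state. The weight then produces a drift term which is too large for the Hessian term to absorb. We cancel it by a small multiplicative correction of $m$. This step is inspired by the perturbed test functions of \cite{Ev} and by the expansions used in relaxation problems \cite{CLL}. The remaining terms are controlled by the Hessian term and by a convex function of $u$, as in the classical Bernstein method \cite[Chapter 15]{GT}.

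The theorems are deduced in Section \ref{sec:proofs}. Two standard arguments, on compactness and on continuation, are given in the Appendix.

\section{A maximum principle for the gradient and the density}\label{sec:mp}

The purpose of this section is to construct the Bernstein function and to prove the following result.

\begin{proposition}\label{prop:mp}
Assume \eqref{hyp}. There is a continuous function $G:[0,\infty)^2\to[0,\infty)$, given by \eqref{G} below, which vanishes only at the origin, satisfies
\begin{equation}\label{homog}
G(tq,t^{\gamma/\alpha}m)=t\,G(q,m),\qquad t>0,
\end{equation}
and has the following property. Let $u\in C^3(\R^n)$ and $0\le m\in C^2(\R^n)$ solve \eqref{model}. If $G(|\nabla u|,m)\le1$ in $\R^n$, with equality at $0$, then
$$
|\nabla u(0)|=1,\qquad m(0)^\alpha=1/\gamma,\qquad D^2u(0)=0,\qquad\nabla m(0)=0.
$$
\end{proposition}

With Section \ref{sec:grad} in mind, we carry out the computations for the system
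\begin{equation}\label{sys}
\Delta u=H(\nabla u)-m^\alpha+E(x),\qquad\Delta m+\dv\bigl(m\,DH(\nabla u)\bigr)=0.
\end{equation}
It reduces to \eqref{model} when $\eps=0$ and $E=0$. Set
$$
k=\gamma-2,\qquad A=k+\frac\gamma\alpha,\qquad\theta(s)=\frac\alpha\gamma e^s,\qquad q=\bigl(\eps+|\nabla u|^2\bigr)^{1/2},
$$
so that $H(\nabla u)=q^\gamma/\gamma$ and $DH(\nabla u)=q^k\nabla u$. Where $q$ and $m$ are positive, we define
$$
h=\log q,\qquad\rho=\log m,\qquad\tau=\frac{\nabla u}q,\qquad B=q^{\gamma-1},\qquad N=\frac{|D^2u|^2}{q^2}-|\nabla h|^2,
$$
and
\begin{equation}\label{s}
s=\alpha\rho-\gamma h+\log\gamma.
\end{equation}
Thus $e^s=m^\alpha/H(\nabla u)$. Since $\nabla h=D^2u\,\tau/q$ and $|\tau|\le1$, we have $N\ge0$. We write $f_\tau=\tau\cdot\nabla f$.

The Bochner identity and the two equations in \eqref{sys} give
\begin{gather}
\Delta h=\frac{|D^2u|^2+\nabla u\cdot\nabla\Delta u}{q^2}-2|\nabla h|^2,\qquad
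\nabla\Delta u=q^\gamma\bigl(\nabla h-\theta(s)\nabla\rho\bigr)+\nabla E,\label{boch}\\
\Delta\rho+|\nabla\rho|^2+B\rho_\tau+kBh_\tau+q^k\Delta u=0.\notag
\end{gather}
Consequently,
\begin{equation}\label{hr}
\left\{
\begin{aligned}
\Delta h&=N-|\nabla h|^2+B\bigl(h_\tau-\theta(s)\rho_\tau\bigr)+R_1,\\
\Delta\rho&=-|\nabla\rho|^2-B(\rho_\tau+kh_\tau)+\gamma^{-1}B^2(e^s-1)+R_2,
\end{aligned}
\right.
\end{equation}
with $R_1=E_\tau/q$ and $R_2=-q^kE$.

With a smooth function $g=g(s)$ we associate the functions of $s$
\begin{equation}\label{coef}
\begin{gathered}
P=1-\gamma g',\qquad Q=\alpha g',\qquad\cK=\alpha Q'-PQ(P+Q),\\
\cM=kQ^2-2PQ-\theta P^2,\qquad\cC=P(1-e^s)-AQ.
\end{gathered}
\end{equation}
Note that $P+\gamma Q/\alpha=1$.

\begin{lemma}\label{lem:id}
Let $h,\rho$ be any $C^2$ functions and define $s$ by \eqref{s}. Suppose that \eqref{hr} holds at some point, for some numbers $N,B,R_1,R_2$ and some vector $\tau$. Put $Z=h+g(s)$, $W=\nabla Z$ and $X=\nabla s/\alpha$. Then, at that point,
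\begin{equation}\label{grads}
\nabla h=W-QX,\qquad\nabla\rho=PX+\frac\gamma\alpha W,
\end{equation}
and
\begin{equation}\label{id}
\begin{aligned}
\Delta Z={}&PN+\cK|X|^2+B\cM\,X\cdot\tau+\frac Q\gamma B^2(e^s-1)+B\,\cC\,W\cdot\tau+PR_1+QR_2\\
&+2\Bigl(1-\frac\gamma\alpha\Bigr)PQ\,X\cdot W-\Bigl(P+\frac{\gamma^2}{\alpha^2}Q\Bigr)|W|^2.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Formulas \eqref{grads} follow from $W=\nabla h+QX$ and $\alpha X=\alpha\nabla\rho-\gamma\nabla h$. We have
$$
\Delta Z=P\Delta h+Q\Delta\rho+\alpha Q'|X|^2.
$$
By \eqref{grads}, the quadratic terms coming from \eqref{hr} are
$$
-P|\nabla h|^2-Q|\nabla\rho|^2=-PQ(P+Q)|X|^2+2\Bigl(1-\frac\gamma\alpha\Bigr)PQ\,X\cdot W-\Bigl(P+\frac{\gamma^2}{\alpha^2}Q\Bigr)|W|^2,
$$
and the linear ones are
$$
B\bigl[(P-kQ)h_\tau-(\theta P+Q)\rho_\tau\bigr]=B(\cM X+\cC W)\cdot\tau.
$$
Adding up the terms gives \eqref{id}.
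\end{proof}

We next choose $g$ so that the sum of the first four terms in \eqref{id} is positive for $s\ne0$. The dimension plays no role in this choice.

\begin{lemma}\label{lem:profile}
Assume \eqref{hyp}. There are smooth functions $g_-$ on $(-\infty,\log2)$ and $g_+$ on $\R$, with $g_\pm(0)=0$ and $g_-'<0<g_+'$, such that the coefficients \eqref{coef} of $g_\pm$ satisfy $\cM(0)=0$ and
\begin{alignat}{2}
&0<P\le2,\quad\cK>0&\qquad&\text{for }\pm s\ge0,\label{p1}\\
&\gamma\cM^2<4\cK Q(e^s-1)&&\text{for }\pm s>0.\label{p2}
\end{alignat}
Moreover, $g_-$ has a finite limit at $-\infty$, and $g_+(s)-s/\gamma$ extends to a smooth function of $e^{-s}\in[0,1]$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{Construction of $g_-$.}
Let $r=r(s)$ be the positive root of $kr^2+2r=\theta(s)$. Then $\gamma r<\alpha e^s/2$, and we may set
$$
g_-(0)=0,\qquad g_-'=-\frac r{\alpha-\gamma r},\qquad s<\log2.
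$$
This derivative is $O(e^s)$ at $-\infty$, so $g_-$ has a finite limit there. We have $P=\alpha/(\alpha-\gamma r)$ and $Q=-rP$. Hence $1<P\le2$ for $s\le0$, and
$$
\cM=P^2(kr^2+2r-\theta)\equiv0.
$$
Also $Q'=-P^2r'$ and $r'=r(kr+2)/(2kr+2)\le r$. Since $\alpha\le1$, we get
$$
\cK=P^3\bigl[r(1-r)-(\alpha-\gamma r)r'\bigr]\ge P^3r\bigl[1-\alpha+(\gamma-1)r\bigr]>0.
$$
As $Q(e^s-1)>0$ for $s<0$, inequality \eqref{p2} follows.

\smallskip
\textbf{Step 2.} \emph{Construction of $g_+$.}
Let $d=\sqrt{1+\alpha k/\gamma}\in(1,\sqrt2)$ and $z_0=k/(1+d)$. Then
\begin{equation}\label{z0}
\frac\alpha\gamma z_0=d-1,\qquad\gamma+\alpha z_0=\gamma d,\qquad k=2z_0+(d-1)z_0.
\end{equation}
We fix $\mu\in(0,1)$ such that
\begin{equation}\label{mu}
\frac{1+z_0}{\gamma d}<\mu<\frac{4(\gamma-1)}{\gamma k(1+d)}.
\end{equation}
Such a number exists. Indeed, the left-hand side is less than $1/2$, and it is less than the right-hand side exactly when $k(k+1)<(3k+4)d$, which is the last condition in \eqref{hyp}. Define
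$$
\xi=e^s-1,\qquad z=\frac{z_0}{1+\mu\xi},\qquad g_+(0)=0,\qquad g_+'=\frac1{\gamma+\alpha z}.
$$
Then $Q=\alpha/(\gamma+\alpha z)$ and $P=zQ\in(0,1)$. The function $P$ is smooth in $e^{-s}\in[0,1]$ and vanishes at $e^{-s}=0$. Since $g_+'-1/\gamma=-P/\gamma$, this gives the last assertion of the lemma. Using $Q'=-Q^2z'$, we find
$$
\cK=Q^3J,\quad\cM=Q^2I,\qquad\text{where}\quad J=-(\gamma+\alpha z)z'-z-z^2,\quad I=k-2z-\theta z^2.
$$
Thus \eqref{p2} amounts to $\gamma I^2<4\xi J$.

Let $s\ge0$. Since $(1+\xi)z\ge z_0$, relations \eqref{z0} and the first inequality in \eqref{mu} give
\begin{equation}\label{J}
\begin{aligned}
J&=\frac{z_0}{(1+\mu\xi)^2}\bigl[(\gamma+\alpha z)\mu(1+\xi)-1-\mu\xi-z_0\bigr]\\
&\ge\frac{z_0}{(1+\mu\xi)^2}\bigl[(\gamma-1)\mu\xi+\gamma d\mu-1-z_0\bigr]>\frac{z_0(\gamma-1)\mu\xi}{(1+\mu\xi)^2}.
\end{aligned}
\end{equation}
In particular $\cK>0$. Again by \eqref{z0},
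$$
I=2(z_0-z)+(d-1)z_0\Bigl[1-\frac{1+\xi}{(1+\mu\xi)^2}\Bigr]=\frac{z_0\mu\xi}{1+\mu\xi}\bigl[2+(d-1)t\bigr],\qquad t=\frac{2-\mu^{-1}+\mu\xi}{1+\mu\xi}.
$$
Since $\gamma\le(1+d)(1+z_0)$, we have $1<\mu^{-1}<d(1+d)<4$. Therefore $-2\le t\le1$, and
$$
0\le I\le\frac{k\mu\xi}{1+\mu\xi}.
$$
In particular $\cM(0)=0$. The second inequality in \eqref{mu} reads $\gamma k^2\mu<4z_0(\gamma-1)$. Together with \eqref{J}, it yields $\gamma I^2<4\xi J$ for $\xi>0$.
\end{proof}

From now on, $g$ denotes the function equal to $g_-$ on $(-\infty,0]$ and to $g_+$ on $[0,\infty)$. It is globally Lipschitz, and $g=\max(g_-,g_+)$ near $0$. We define
\begin{equation}\label{G}
G(q,m)=q\,\exp g\Bigl(\log\frac{\gamma m^\alpha}{q^\gamma}\Bigr),\qquad q,m>0.
\end{equation}
By the last assertion of Lemma \ref{lem:profile}, $G$ extends continuously to $[0,\infty)^2$, with $G(q,0)=c_1q$ and $G(0,m)=c_2m^{\alpha/\gamma}$ for some $c_1,c_2>0$. It satisfies \eqref{homog}, and hence
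\begin{equation}\label{equiv}
C^{-1}(q+m^{\alpha/\gamma})\le G(q,m)\le C(q+m^{\alpha/\gamma}).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:mp}]
Here $q=|\nabla u|$ and $R_1=R_2=0$. By the strong maximum principle, either $m\equiv0$ or $m>0$.

If $m\equiv0$, then $q$ has a positive maximum at $0$. There $\nabla\Delta u=q^{\gamma-1}\nabla q=0$, so the Bochner identity gives $D^2u(0)=0$. This contradicts $\Delta u(0)=q(0)^\gamma/\gamma>0$. Hence $m>0$. Set $Z=\log G(q,m)$, so that $Z=h+g(s)$ where $q>0$.

\smallskip
\textbf{Step 1.} \emph{There is no local maximum of $Z$ at which $q>0$ and $s\ne0$.}
When $q>0$ and $s\ne0$, \eqref{p1} and \eqref{p2} give
\begin{equation}\label{pos}
PN+\cK|X|^2+B\cM\,X\cdot\tau+\frac Q\gamma B^2(e^s-1)>0.
\end{equation}
At a local maximum we would have $W=0$, and \eqref{id} would yield $\Delta Z>0$.

\smallskip
\textbf{Step 2.} \emph{We have $q(0)>0$.}
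Suppose that $q(0)=0$. In a small ball $\omega$ around $0$ we then have $q^\gamma<\gamma m^\alpha$. Thus $\Delta u<0$ in $\omega$, and the set $\{q>0\}$ is dense in $\omega$. Since $\gamma>2$, the function $e^{-s}=q^\gamma/(\gamma m^\alpha)$ is of class $C^2$. By Lemma \ref{lem:profile}, so is
$$
Z=\frac{\alpha\rho+\log\gamma}\gamma+\Bigl(g_+(s)-\frac s\gamma\Bigr)\qquad\text{in }\omega.
$$
In $\omega\cap\{q>0\}$ we have $P\le Ce^{-s}\le Cq^\gamma$ and $|X|\le C/q$. Hence $P|X|$ and $\cC$ are bounded there, as are $Q$, $B$ and $W$. Now \eqref{id} and \eqref{pos} give $\Delta Z\ge-C|\nabla Z|$ in $\omega\cap\{q>0\}$, and then in $\omega$ by continuity. By the strong maximum principle, $Z$ is constant in $\omega$. This contradicts Step 1.

\smallskip
\textbf{Step 3.} \emph{Conclusion.}
We now know that $q(0)>0$ and $s(0)=0$. Hence $q(0)=1$ and $m(0)^\alpha=1/\gamma$. As $g=\max(g_-,g_+)$ near $0$, both functions $h+g_\pm(s)$ have a local maximum at the origin. Since $g_-'(0)\ne g_+'(0)$, it follows that $\nabla h=\nabla s=0$ there, and so $\nabla m(0)=0$. Formula \eqref{id} for $g_+$ then reduces to $0\ge PN$. Therefore $D^2u(0)=0$.
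\end{proof}

\section{The weighted gradient estimate}\label{sec:grad}

In this section we bound $\nabla u$ and $m$ in terms of the oscillation of $u$.

If $\partial_\nu u=0$ on $\partial\Omega$, tangential differentiation gives $\partial_\nu|\nabla u|^2=-2\,\mathrm{II}(\nabla u,\nabla u)$, where $\mathrm{II}$ is the second fundamental form. So there is $K_0=K_0(\Omega)$ such that
\begin{equation}\label{curv}
|\partial_\nu h|\le K_0\qquad\text{on }\partial\Omega\cap\{q>0\}.
\end{equation}
We set $K=2K_0+1$.

\begin{proposition}\label{prop:grad}
Assume \eqref{hyp}. Let $u\in C^3(\Ob)$ and $0<m\in C^2(\Ob)$ solve \eqref{sys} in $\Omega$, with $\|E\|_{C^2(\Ob)}\le M$. Let $\eta\in C^3(\Ob)$ satisfy $0<\eta\le1$ in $\Omega$. Suppose that either

\smallskip
(a) $\eta=0$ on $\partial\Omega$, or

(b) $\eta>0$, $\partial_\nu\eta=-K\eta$ and $\partial_\nu u=\partial_\nu m=0$ on $\partial\Omega$.

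\smallskip\noindent
Then
$$
\eta\,\bigl(|\nabla u|+m^{\alpha/\gamma}\bigr)\le C\bigl(1+\osc_\Omega u\bigr)\quad\text{in }\Omega,\qquad C=C(\Omega,\eta,\gamma,\alpha,\eps,M).
$$
\end{proposition}

\begin{proof}
Put $U=1+\osc_\Omega u$ and $L=\max_{\Ob}\eta\,G(q,m)$. If the estimate is false, then by \eqref{equiv} there is a sequence $(u_j,m_j,E_j)$ as in the statement for which $L_j/U_j\to\infty$. We omit the index $j$, pass to subsequences freely, and always take $j$ large.

The proof involves a parameter $\kappa\in(0,1]$, independent of $j$, which is chosen at the end. The symbol $o(\cdot)$ refers to $j\to\infty$ with $\kappa$ fixed. The constants $c,C>0$, and those implicit in $O(\cdot)$, depend neither on $j$ nor on $\kappa$.

\smallskip
\textbf{Step 1.} \emph{The auxiliary function.}
Let
$$
\psi=\log\eta,\qquad\varphi(t)=\frac\kappa{U^2}\bigl(t-\min_{\Ob}u\bigr)^2,\qquad\Psi=\psi+\varphi(u).
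$$
On the range of $u$ we have $0\le\varphi\le1$, $0\le\varphi'\le2\kappa/U$ and $\varphi''=2\kappa/U^2$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ which vanishes on $[0,1/8]$ and equals $1$ on $[1/4,\infty)$. We define the corrector
\begin{equation}\label{Xi}
\Xi=\gamma\,\chi\Bigl(\frac{\eta q}L\Bigr)\,q^{-\gamma}\bigl(A\,\nabla u\cdot\nabla\Psi-E\bigr),
\end{equation}
with $\Xi=0$ where $\eta q\le L/8$. Where $\Xi\ne0$, we have $q\ge L/8$ and $1/\eta\le8q/L$, hence $|\nabla\Psi|\le Cq$. Since $\gamma>2$, it follows that $\|\Xi\|_\infty\le CL^{2-\gamma}\to0$.

Let $\bar x\in\Ob$ be a maximum point of the continuous function
$$
\Phi=\eta\,e^{\varphi(u)}\,G\bigl(q,\,m\,e^{\Xi/\alpha}\bigr),
$$
and let $\Lambda$ be the value of $G(q,m)$ at $\bar x$. As $g$ is Lipschitz, we have
\begin{equation}\label{Phi}
\Phi=(1+o(1))\,\eta\,e^{\varphi(u)}G(q,m)\qquad\text{uniformly in }\Ob.
\end{equation}
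In particular
\begin{equation}\label{Lam}
\eta(\bar x)\Lambda\ge L/3,\qquad\Lambda\to\infty.
\end{equation}

\textbf{Step 2.} \emph{The solution is close to a uniform state at $\bar x$.}
Set $r=\Lambda^{1-\gamma}$ and
$$
\tilde u(y)=\frac{u(\bar x+ry)-u(\bar x)}{r\Lambda},\qquad\tilde m(y)=\Lambda^{-\gamma/\alpha}m(\bar x+ry),\qquad y\in\tilde\Omega=\frac{\Omega-\bar x}r.
$$
This pair solves \eqref{sys}, with $\eps$ replaced by $\eps\Lambda^{-2}$ and $E$ by $\Lambda^{-\gamma}E(\bar x+ry)$.

By \eqref{Lam}, $r/\eta(\bar x)\le3\Lambda^{2-\gamma}/L\to0$. Thus $\eta/\eta(\bar x)\to1$ uniformly on $\Ob\cap B_{Rr}(\bar x)$, for each fixed $R$. In case (a), this also shows that $\operatorname{dist}(0,\partial\tilde\Omega)\to\infty$. By \eqref{Phi} and the maximality of $\bar x$, we have $q\le C\Lambda$ on these sets. The oscillation of $u$ on them is therefore at most $CRr\Lambda\to0$, and that of $\varphi(u)$ also tends to $0$. Using \eqref{Phi} once more, we get
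$$
G(q,m)\le(1+o(1))\Lambda\qquad\text{in }\Ob\cap B_{Rr}(\bar x).
$$
In view of \eqref{homog} and \eqref{equiv}, Lemma \ref{lem:comp} applies to $(\tilde u,\tilde m)$, and the limit satisfies the assumptions of Proposition \ref{prop:mp}. Scaling back, we find that, at the point $\bar x$,
\begin{equation}\label{close}
\frac q\Lambda\to1,\qquad s\to0,\qquad Y:=\frac{|D^2u|}q+|\nabla\rho|=o(B).
\end{equation}

By \eqref{Lam} and \eqref{close}, the cut-off in \eqref{Xi} equals $1$ near $\bar x$. There we can write $\Xi=\Xi_1+\Xi_2$, where
\begin{equation}\label{split}
\Xi_1=\gamma A\,\varphi'(u)\,q^{-k},\qquad\Xi_2=\gamma q^{-\gamma}w,\qquad w=A\,\nabla u\cdot\nabla\psi-E-\eps A\varphi'(u).
\end{equation}
We introduce the corrected variables
$$
\hat\rho=\rho+\Xi/\alpha,\qquad\sigma=s+\Xi=\alpha\hat\rho-\gamma h+\log\gamma,
$$
and note that $\sigma(\bar x)\to0$. We may assume that $\pm\sigma(\bar x)\ge0$, with the same sign for all $j$. With this sign, set $Z=h+g_\pm(\sigma)$. Near $\bar x$ we have $Z+\Psi\le\log\Phi$, with equality at $\bar x$. Hence
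\begin{equation}\label{max}
\text{the $C^2$ function $Z+\Psi$ has a local maximum in $\Ob$ at $\bar x$.}
\end{equation}
In the rest of the proof, all functions are evaluated at $\bar x$, and $P,Q,\cK,\cM,\cC$ are the coefficients of $g_\pm$ at $\sigma$. By Lemma \ref{lem:profile},
\begin{equation}\label{coer}
c\le P\le2,\qquad|Q|\le C,\qquad\cK\ge c,\qquad Q(e^\sigma-1)\ge c|\sigma|,\qquad|\cM|\le C|\sigma|.
\end{equation}

\textbf{Step 3.} \emph{The point $\bar x$ is interior.}
In case (a) this follows from \eqref{Lam}. In case (b), suppose that $\bar x\in\partial\Omega$. The derivatives of $\psi$ are now bounded and $\partial_\nu u=0$. Hence $w=O(q)$ and $\partial_\nu w=O(q(1+Y))$. By \eqref{curv}, \eqref{close} and \eqref{split},
$$
\partial_\nu\Xi=-\gamma Ak\,\varphi'q^{-k}\partial_\nu h+\gamma q^{-\gamma}(\partial_\nu w-\gamma w\,\partial_\nu h)=O\Bigl(q^{-k}+\frac{1+Y}B\Bigr)=o(1).
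$$
Since $\partial_\nu\rho=0$, the Robin condition on $\eta$ gives
$$
\partial_\nu(Z+\Psi)=P\,\partial_\nu h+\frac Q\alpha\,\partial_\nu\Xi-K\le2K_0-K+o(1)<0.
$$
This contradicts \eqref{max}. Thus $\bar x\in\Omega$, and
\begin{equation}\label{crit}
W:=\nabla Z=-\nabla\Psi,\qquad\Delta Z+\Delta\Psi\le0.
\end{equation}

\textbf{Step 4.} \emph{Estimates of the weight and of the corrector.}
Set
$$
\ell=q/U,\qquad a=\kappa\ell.
$$
By \eqref{Lam} and \eqref{close}, $\eta\ell\ge L/(4U)\to\infty$. Also $\ell\le q=o(B)$. Since $|D^i\psi|\le C\eta^{-i}$, we have for large $j$
$$
a\to\infty,\qquad a\le\ell=o(B),\qquad|D^i\psi|\le a^i\quad(i=1,2,3).
$$
Moreover $\varphi'q\le2a$, $\varphi''q^2=2a\ell$ and $|\tau|\to1$. Therefore
\begin{equation}\label{Psi}
|\nabla\Psi|\le3a,\qquad\Delta\Psi=(2+o(1))\,a\ell+O(aY+a^2).
\end{equation}
Next, $|\nabla h|\le Y$. By \eqref{boch} and \eqref{close},
$$
q^{-1}|\nabla\Delta u|+|\Delta h|\le C(BY+1).
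$$
Since $\varphi'''=0$, we have
\begin{align*}
\nabla\Xi_1&=\gamma Aq^{-k}\bigl[\varphi''\nabla u-k\varphi'\nabla h\bigr],\\
\Delta\Xi_1&=\gamma Aq^{-k}\bigl[\varphi''(\Delta u-2k\nabla u\cdot\nabla h)+\varphi'(k^2|\nabla h|^2-k\Delta h)\bigr].
\end{align*}
For $\Xi_2$ we use the bounds
$$
|w|\le Cqa,\qquad|\nabla w|\le Cq(aY+a^2),\qquad|\Delta w|\le Cq(aBY+a^2Y+a^3).
$$
Recalling that $q^{-k}=q/B$, that $q^{-\gamma}=1/(qB)$, and that $a,\ell,Y\le B$, we obtain
\begin{equation}\label{Xiest}
|\Xi|\le\frac{Ca}B,\qquad B\,\nabla\Xi=2\gamma A\,a\ell\,\tau+O(aY+a^2),\qquad\Delta\Xi=O(aY+a^2).
\end{equation}
In particular $|\nabla\Xi|=o(a)$.

\smallskip
\textbf{Step 5.} \emph{Cancellation of the drift term.}
By \eqref{hr}, the pair $(h,\hat\rho)$ satisfies a system of the same form, with $\sigma$ in place of $s$ and with the remainders
\begin{align*}
\hat R_1&=\frac{\theta(\sigma)}\alpha B\,\Xi_\tau+B\bigl(\theta(\sigma)-\theta(s)\bigr)\rho_\tau+\frac{E_\tau}q,\\
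\hat R_2&=\frac{\Delta\Xi}\alpha+|\nabla\hat\rho|^2-|\nabla\rho|^2+\frac B\alpha\,\Xi_\tau+\frac{B^2}\gamma e^\sigma(e^{-\Xi}-1)-q^kE.
\end{align*}
The corrector was chosen precisely so that
$$
\frac{B^2}\gamma\,\Xi+q^kE=AB\,\Psi_\tau.
$$
Since $e^\sigma(e^{-\Xi}-1)=-\Xi+O(|\sigma\Xi|+\Xi^2)$ and $\theta(\sigma)\to\alpha/\gamma$, we deduce from \eqref{Xiest} that
\begin{align*}
\hat R_1&=(2A+o(1))\,a\ell+O(aY+a^2),\\
\hat R_2&=-AB\,\Psi_\tau+\frac\gamma\alpha(2A+o(1))\,a\ell+O(aY+a^2+aB|\sigma|).
\end{align*}
On the other hand, \eqref{coef}, \eqref{crit} and \eqref{Psi} give
$$
B\,\cC\,W\cdot\tau=AQB\,\Psi_\tau+O(aB|\sigma|).
$$
The terms containing $B\Psi_\tau$ thus cancel in \eqref{id}, on either branch $g_\pm$. Using $P+\gamma Q/\alpha=1$, we are left with
\begin{equation}\label{cancel}
B\,\cC\,W\cdot\tau+P\hat R_1+Q\hat R_2=(2A+o(1))\,a\ell+O(aY+a^2+aB|\sigma|).
\end{equation}

\textbf{Step 6.} \emph{Absorption by the Hessian term and conclusion.}
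We apply Lemma \ref{lem:id} to $(h,\hat\rho)$, with $X=\nabla\sigma/\alpha$. We have $|X|\le C(Y+a)$. Conversely, \eqref{grads}, the identity $|D^2u|^2/q^2=N+|\nabla h|^2$ and the bound $|W|+|\nabla\Xi|\le Ca$ give
\begin{equation}\label{Y}
Y^2\le C\bigl(N+|X|^2+a^2\bigr).
\end{equation}
Inserting \eqref{coer} and \eqref{cancel} into \eqref{id}, and using \eqref{crit} and \eqref{Psi}, we get
$$
0\ge c\bigl(N+|X|^2\bigr)+B|\sigma|\bigl[cB-C(Y+a)\bigr]+(2+2A+o(1))\,a\ell-C(aY+a^2).
$$
The square bracket is positive, because $Y+a=o(B)$. By \eqref{Y} and Young's inequality, it follows that
$$
0\ge cY^2-CaY-Ca^2+2a\ell\ge2a\ell-C_*a^2=(2-C_*\kappa)\,a\ell,
$$
where $C_*$ does not depend on $\kappa$. The choice $\kappa=\min(1,1/C_*)$ gives a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lem:cont}, it is enough to prove that every classical solution satisfies \eqref{bound}.

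\smallskip
\textbf{Step 1.} \emph{Integral bounds.}
Multiply the first equation of \eqref{MFG} by $m$ and the second one by $u$, and integrate by parts. Since $H$ is convex, this gives
$$
\lambda=\int_\Omega m(m^\alpha+V)+\int_\Omega m\bigl(DH(\nabla u)\cdot\nabla u-H(\nabla u)\bigr)\ge\min_{\Ob}V-H(0).
$$
Integrating the first equation and using Jensen's inequality, we also have
$$
\int_\Omega H(\nabla u)+\lambda|\Omega|=\int_\Omega(m^\alpha+V)\le|\Omega|^{1-\alpha}+\int_\Omega V.
$$
Hence $|\lambda|+\|\nabla u\|_{L^\gamma}\le C$.

\smallskip
\textbf{Step 2.} \emph{Uniform bounds.}
As in \cite{DS}, let $\eta_0\in C^\infty(\Ob)$ solve
$$
-\Delta\eta_0=1\ \text{ in }\Omega,\qquad\partial_\nu\eta_0=-K\eta_0\ \text{ on }\partial\Omega
$$
(see \cite[Theorem 6.31]{GT}). Its minimum is attained on $\partial\Omega$ and is positive, by Hopf's lemma. We apply Proposition \ref{prop:grad}(b) with $\eta=\eta_0/\max\eta_0$ and $E=\lambda-V$. Using Morrey's inequality and Step 1, we obtain
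$$
\|\nabla u\|_\infty+\|m\|_\infty^{\alpha/\gamma}\le C\bigl(1+\osc_\Omega u\bigr)\le C\bigl(1+\|\nabla u\|_{L^{n+\gamma}}\bigr)\le C\bigl(1+\|\nabla u\|_\infty^{n/(n+\gamma)}\bigr).
$$
The last exponent is less than $1$, and \eqref{bound} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $r=R/2$. The functions $r^{-(\gamma-2)/(\gamma-1)}u(ry)$ and $r^{\gamma'/\alpha}m(ry)$ solve \eqref{model} in $B_2$. Applying Proposition \ref{prop:grad}(a) to them in $B_1$, with $\eta=1-|y|^2$, we get (i). For a solution in $\R^n$ with $u=o(|x|)$, letting $R\to\infty$ in (i) would give $m(0)=0$. This proves (ii).
\end{proof}

\appendix
\section{Appendix: Compactness and continuation}

We use the standard $W^{1,p}$, $W^{2,p}$ and Schauder estimates for the Laplacian, both in the interior and up to a smooth boundary with Neumann conditions. Note that $DH(\nabla u)\cdot\nu=0$ wherever $\partial_\nu u=0$.

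Suppose that $\nabla u$ and $m\ge0$ are bounded and solve \eqref{sys}, with $E\in C^2$. Then the first equation bounds $D^2u$ in $L^p$, and the second one bounds $m$ in $W^{1,p}$, for every $p<\infty$. So $\Delta u$ and $m\,DH(\nabla u)$ are H\"older continuous, and
\begin{equation}\label{reg}
\nabla u\text{ and }m\text{ are bounded in }C^{1,\beta},\text{ for some }\beta\in(0,1).
\end{equation}
These estimates are local, and uniform for bounded $\eps$. Since $\gamma>2$, the matrix $D^2H$ is locally H\"older continuous. Hence $m\in C^2$. By the strong maximum principle and Hopf's lemma, $m$ is either positive or identically zero. In both cases, the first equation then gives $u\in C^3$.

\begin{lemma}\label{lem:comp}
Let $\Omega_j=(\Omega-x_j)/r_j$, with $x_j\in\Ob$ and $r_j\to0^+$. Let $(u_j,m_j)$ be classical solutions of \eqref{sys} in $\Omega_j$, with $m_j>0$, $u_j(0)=0$, $\eps=\eps_j\to0$ and $E=E_j\to0$ in $C^2$. Assume that $|\nabla u_j|+m_j$ is bounded in $\Omega_j\cap B_R$, uniformly in $j$, for each $R$. Assume also that either $\partial_\nu u_j=\partial_\nu m_j=0$ on $\partial\Omega_j$, or $\operatorname{dist}(0,\partial\Omega_j)\to\infty$.

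Then there is a solution $u\in C^3(\R^n)$, $0\le m\in C^2(\R^n)$ of \eqref{model} such that, along a subsequence,
$$
(\nabla u_j,D^2u_j,m_j,\nabla m_j)(0)\to(\nabla u,D^2u,m,\nabla m)(0).
$$
Moreover, each value of $(|\nabla u|,m)$ is the limit of $(|\nabla u_j|,m_j)(y_j)$ for some bounded sequence $y_j\in\overline{\Omega_j}$.
\end{lemma}

\begin{proof}
Along a subsequence, $\Omega_j$ converges locally smoothly to $\R^n$ or to a half-space whose closure contains $0$. In the second case, $\partial\Omega_j$ is mapped to the limiting hyperplane by local diffeomorphisms converging smoothly to the identity.

By \eqref{reg} and the Arzel\`a--Ascoli theorem, a subsequence of $(u_j,m_j)$ converges locally in $C^2\times C^1$, up to the boundary, to a weak solution of \eqref{model}. In the half-space case the limit satisfies the Neumann conditions. Its even reflection is then a weak solution in $\R^n$, and $(|\nabla u|,m)$ takes no new values. The stated regularity follows from the remarks after \eqref{reg}.
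\end{proof}

The next lemma rests on the monotonicity argument of Lasry and Lions \cite{LL}.

\begin{lemma}\label{lem:cont}
Problem \eqref{MFG} has at most one classical solution. It has one if the classical solutions with potentials $tV$ satisfy \eqref{bound} uniformly for $t\in[0,1]$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{Uniqueness.}
Consider two solutions. Test the difference of the first equations with $m_1-m_2$, and that of the second equations with $u_1-u_2$. With $\mathcal D(p,p')=H(p')-H(p)-DH(p)\cdot(p'-p)$, we obtain
$$
\int_\Omega(m_1^\alpha-m_2^\alpha)(m_1-m_2)+\int_\Omega m_1\mathcal D(\nabla u_1,\nabla u_2)+\int_\Omega m_2\mathcal D(\nabla u_2,\nabla u_1)=0.
$$
As $H$ is strictly convex, this gives $m_1=m_2$ and $u_1=u_2$, and then $\lambda_1=\lambda_2$.

\smallskip
\textbf{Step 2.} \emph{Existence.}
Let $\mathcal T$ be the set of $t\in[0,1]$ for which there is a classical solution with potential $tV$. It contains $0$, with $u=0$ and $m=1/|\Omega|$. It is closed, by \eqref{bound}, \eqref{reg} and the remarks that follow; the limiting density is positive because it has mass $1$.

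To see that $\mathcal T$ is open, fix $p\in(n,\infty)$. We regard the two equations, the second one in weak form, as a $C^1$ map from
$$
\Bigl\{(u,m,\lambda)\in W^{2,p}\times W^{1,p}\times\R:\ \partial_\nu u=0,\ \int_\Omega u=0,\ \int_\Omega m=1,\ \min m>0\Bigr\}
$$
into $L^p\times\{T\in(W^{1,p'})^*:\langle T,1\rangle=0\}$. Its zeros are classical solutions. Its derivative at a zero is a compact perturbation of the isomorphism $(v,\zeta,l)\mapsto(-\Delta v+l,-\Delta\zeta)$, so it is invertible if it is injective.

Let $(v,\zeta,l)$ be in the kernel and put $b=DH(\nabla u)$. Then $\int_\Omega v=\int_\Omega\zeta=0$, $\partial_\nu v=0$, and
$$
-\Delta v+b\cdot\nabla v+l=\alpha m^{\alpha-1}\zeta,\qquad
\int_\Omega\bigl(\nabla\zeta+\zeta b+m\,D^2H(\nabla u)\nabla v\bigr)\cdot\nabla f=0\quad(f\in W^{1,p'}).
$$
Testing the first equation with $\zeta$ and taking $f=v$, we get
$$
\int_\Omega\alpha m^{\alpha-1}\zeta^2+\int_\Omega m\,D^2H(\nabla u)\nabla v\cdot\nabla v=0.
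$$
Hence $\zeta=0$. We now test the first equation with $m$ and with $mv$, and use the equation for $m$. This gives successively $l=0$ and $\int_\Omega m|\nabla v|^2=0$, so $v=0$. By the implicit function theorem, $\mathcal T$ is open in $[0,1]$. Therefore $1\in\mathcal T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLLP} P. Cardaliaguet, J.-M. Lasry, P.-L. Lions and A. Porretta, Long time average of mean field games, \emph{Netw. Heterog. Media} 7 (2012), 279--301.

\bibitem{CLL} G.-Q. Chen, C. D. Levermore and T.-P. Liu, Hyperbolic conservation laws with stiff relaxation terms and entropy, \emph{Comm. Pure Appl. Math.} 47 (1994), 787--830.

\bibitem{CCS} K. N. Chueh, C. C. Conley and J. A. Smoller, Positively invariant regions for systems of nonlinear diffusion equations, \emph{Indiana Univ. Math. J.} 26 (1977), 373--392.

\bibitem{Ci} M. Cirant, Multi-population mean field games systems with Neumann boundary conditions, \emph{J. Math. Pures Appl.} 103 (2015), 1294--1315.

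\bibitem{CG} M. Cirant and A. Goffi, On the problem of maximal $L^q$-regularity for viscous Hamilton--Jacobi equations, \emph{Arch. Ration. Mech. Anal.} 240 (2021), 1521--1534.

\bibitem{DS} J. Dom\'inguez-de-Tena and Ph. Souplet, Global existence and asymptotic behavior for diffusive Hamilton-Jacobi equations with Neumann boundary conditions, arXiv preprint, September 2024.

\bibitem{Ev} L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 359--375.

\bibitem{GS} B. Gidas and J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, \emph{Comm. Partial Differential Equations} 6 (1981), 883--901.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{Go} A. Goffi, Quantitative maximal $L^2$-regularity for viscous Hamilton-Jacobi PDEs in 2D and Mean Field Games, arXiv:2603.09515 (2026).

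\bibitem{GP} A. Goffi and F. Pediconi, Sobolev regularity for nonlinear Poisson equations with Neumann boundary conditions on Riemannian manifolds, \emph{Forum Math.} 35 (2023), 431--456.

\bibitem{GPaV} D. A. Gomes, S. Patrizi and V. Voskanyan, On the existence of classical solutions for stationary extended mean field games, \emph{Nonlinear Anal.} 99 (2014), 49--79.

\bibitem{GPV} D. A. Gomes, E. A. Pimentel and V. Voskanyan, \emph{Regularity Theory for Mean-Field Game Systems}, SpringerBriefs in Mathematics, Springer, 2016.

\bibitem{HMC} M. Huang, R. P. Malham\'e and P. E. Caines, Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle, \emph{Commun. Inf. Syst.} 6 (2006), 221--251.

\bibitem{Ko} F. Kong, Endpoint maximal regularity for superquadratic Hamilton-Jacobi equations and applications to ergodic mean-field games systems, arXiv:2608.25066 (2026).

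\bibitem{LL} J.-M. Lasry and P.-L. Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007), 229--260.

\bibitem{MS} A. R. M\'esz\'aros and F. J. Silva, On the variational formulation of some stationary second-order mean field games systems, \emph{SIAM J. Math. Anal.} 50 (2018), 1255--1277.

\bibitem{PV} E. A. Pimentel and V. Voskanyan, Regularity for second-order stationary mean-field games, \emph{Indiana Univ. Math. J.} 66 (2017), 1--22.

\end{thebibliography}

\end{document}
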